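\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{fact}{Fact}
\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\rs}{\rho^{\rm s}}

\begin{document}
\title{Competitive Online Policies for Speed-Scalable Processors with Static Power and Wake-Up Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A processor can save energy by \emph{running slowly} or by \emph{sleeping}, and the two methods conflict. We ask how much this conflict costs an online scheduler that must meet deadlines. Let $\rho_m$ be the optimal deterministic competitive ratio for $m$ processors that draw power $s^\alpha$ at speed $s$. Let $\rs_m$ be the optimal ratio when each processor also draws static power while awake and pays to wake up. Both grow at least exponentially in $\alpha$. We prove that their difference is nonnegative and $O(\min\{m^2\alpha^2e^{-\alpha},\alpha^4\})$, so that it tends to zero for every fixed $m$. First, we convert \emph{any} algorithm for the ideal model into a \emph{two-phase} policy that switches all processors jointly. On one processor, this lowers the best published ratio from $4$ to $3.6$ for $\alpha=2$, from $20.5$ to $8.3$ for $\alpha=3$, and from $\Theta(4^\alpha)$ to $O(e^\alpha)$ for large $\alpha$. Next, we choose the number of awake processors by \emph{nested optimization}. This gives a ratio independent of $m$, and to our knowledge the first competitive guarantee for the problem on parallel processors. Finally, we show that the ratio drops to $O(\alpha^2)$ if the number of processors is unlimited.
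\end{abstract}

\begin{IEEEkeywords}
Speed scaling, sleep state, static power, energy efficiency, competitive analysis.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{S}{peed} scaling is a basic way to reduce the energy used by a processor. In the model of Yao, Demers and Shenker \cite{YDS}, jobs arrive over time with sizes and deadlines, and running at speed $s$ takes power $s^\alpha$, with $\alpha>1$. We call this the \emph{ideal} model. An online algorithm learns of each job at its release. It is \emph{$c$-competitive} if it never uses more than $c$ times the minimum energy. On one processor, the algorithm OA is $\alpha^\alpha$-competitive and the algorithm BKP is $O(e^\alpha)$-competitive \cite{BKP}. The algorithm qOA does better for small $\alpha$, and no algorithm has ratio below $e^{\alpha-1}/\alpha$ \cite{BCKP}. OA keeps its ratio on parallel processors with migration \cite{AAG}.

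A real processor also draws \emph{static} power whenever it is awake. It can avoid this by sleeping, but waking up costs energy. Irani, Shukla and Gupta \cite{ISG} introduced the combined problem. They identified the \emph{critical speed}, at which the energy per unit of work is least, and proposed that a sleeping processor postpone its jobs. The off-line problem on one processor is NP-hard \cite{AA} and has an approximation scheme \cite{AHO}. For the online problem, \cite{ISG} converts ideal-model algorithms that are additive and monotone, and obtains the ratio $2^{2\alpha-2}\alpha^\alpha+2^{\alpha-1}+2$. Later work adapted particular algorithms. The ratio became $\max\{4,\alpha^\alpha+2\}$ in \cite{Han}, $\max\{4,\alpha^\alpha\}$ in \cite{Thang}, and $\max\{4,2+(2-1/\alpha)^\alpha2^{\alpha-1}\}$ in \cite{KS}. None of these bounds is below $4$, and all of them exceed the ideal-model bound by an exponential factor as $\alpha$ grows.

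Less is known for parallel processors. Sleep management has been analyzed for the flow-time objective \cite{Chan}, and for deadlines at fixed speed \cite{Chen,Liang}; see also the recent preprint \cite{Wake} on wake-up costs. We know of no published competitive algorithm that combines deadlines, speed scaling and sleep states on two or more processors. Two questions therefore remain. How much of the gap between the two models is inherent? And is there a ratio that does not depend on the number of processors?

Our approach comes from the work of Xu and Zhang \cite{XZ} on an energy harvesting transmitter with constant circuit power. They showed that its optimal policy has an on-off phase at the most energy-efficient power, and an always-on phase in which the ideal-model solution applies. They handled parallel channels by nested optimization. We use the same division online. Light load is served on and off at an efficient speed, and heavy load is left to an ideal-model algorithm. The new difficulty is the wake-up cost, which is absent from \cite{XZ}. Our results are as follows.

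\begin{itemize}
\item We convert an arbitrary ideal-model algorithm into a policy that switches all $m$ processors together. For fixed $m$, the conversion adds only $O(\alpha^2e^{-\alpha})$ to the competitive ratio. Thus the sleep state is asymptotically free, even in the additive sense. For $m=1$ we obtain the ratios $3.6$ at $\alpha=2$ and $8.3$ at $\alpha=3$. We also show that the optimal ratio tends to exactly $2$ as $\alpha\to1$.

\item We give a second conversion, which switches processors individually. For every $\alpha>1$ its ratio is bounded independently of $m$. It shows that the sleep state adds $O(\alpha^4)$ to the optimal ratio, uniformly in $m$.

\item We show that the second policy is $O(\alpha^2)$-competitive with unlimited processors. The exponential growth in $\alpha$ is therefore caused by the limit on their number.
\end{itemize}

Section \ref{sec:model} defines the problem and gives lower bounds. Sections \ref{sec:joint} and \ref{sec:multi} develop the two conversions. Section \ref{sec:num} evaluates the guarantees, and Section \ref{sec:conc} states what remains open. All proofs are in the appendices.

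\section{System Model and Problem Formulation}\label{sec:model}

There are $m$ identical processors, all initially asleep. An instance is a finite set of jobs. Job $j$ has size $w_j>0$ and window $I_j=[r_j,d_j]$, of length $\ell_j>0$. Its \emph{density} is $\delta_j=w_j/\ell_j$. Jobs may be preempted and may migrate, but a job cannot run on two processors at once.

A schedule specifies the number $n(t)\le m$ of awake processors, which is a right-continuous step function with finitely many jumps. It also gives each job a measurable \emph{share} $\phi_j(t)\in[0,1]$ of a processor and a \emph{rate} $x_j(t)\ge0$. Both vanish outside $I_j$, and
\begin{equation}
\sum_j\phi_j(t)\le n(t),\qquad \int x_j(t)\,{\rm d}t=w_j .
\end{equation}
Job $j$ runs at speed $x_j/\phi_j$. The \emph{dynamic} and \emph{fixed} energies of the schedule are
\begin{equation}
D=\sum_j\int x_j^\alpha\phi_j^{1-\alpha}\,{\rm d}t,\qquad
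F=\gamma\int n\,{\rm d}t+\omega\, n^{\uparrow}.
\end{equation}
Here $\gamma>0$ is the static power, $\omega>0$ is the wake-up energy, and $n^\uparrow$ is the sum of the upward jumps of $n$. The integrand of $D$ is $0$ when $x_j=0$. The objective is $D+F$, or $D$ alone in the ideal model.

An algorithm is \emph{online} if its schedule before time $t$ depends only on the jobs released before $t$. Simultaneous arrivals are handled one at a time. We write $\rs_m$ and $\rho_m$ for the infima of the deterministic competitive ratios in the two models.

The energy per unit of work, $(s^\alpha+\gamma)/s$, is least at the critical speed
\begin{equation}
s_{ee}=\left(\frac{\gamma}{\alpha-1}\right)^{1/\alpha}.
\end{equation}
We measure speed in units of $s_{ee}$ and time in units of $\omega/\gamma$. This multiplies all energies by one constant, so from now on
\begin{equation}
s_{ee}=1,\qquad \gamma=\omega=\alpha-1 .
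\end{equation}

\begin{remark}
Shares describe fine time slicing. For $m=1$ they are unnecessary: run the job with the earliest deadline at speed $\sum_jx_j$. For general $m$, take an interval with no release, deadline or jump of $n$. Average the shares and rates over it, and lay them out by McNaughton's wrap-around rule \cite{McN}. By convexity, $D$ does not increase. Sharing therefore does not change the off-line optimum. It can also be removed online whenever release times lie on a known clock grid.
\end{remark}

We use the following published results on the ideal model.

\begin{fact}\label{fact}
For $m=1$, we have $\rho_1\ge e^{\alpha-1}/\alpha$, and the ratio of qOA is at most $2.4$ for $\alpha=2$ and at most $6.73$ for $\alpha=3$ \cite{BCKP}. The ratio of BKP is at most $2(\alpha/(\alpha-1))^\alpha e^\alpha$ \cite{BKP}. For every finite $m$, OA is $\alpha^\alpha$-competitive \cite{BKP,AAG}.
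\end{fact}

We compare our policies with an arbitrary \emph{reference} schedule. From now on, $D$, $F$ and $n^*$ refer to that schedule. For a set $S$ of jobs, let $W(S)$ be its total size. Let $D(S)$ and $\tau(S)=\sum_{j\in S}\int\phi_j$ be the dynamic energy and processor time that the reference spends on $S$. Let $W$ be the total size of all jobs, and put
\begin{equation}
\Xi=D^{1/\alpha}(F/\gamma)^{1-1/\alpha}.
\end{equation}

\begin{lemma}\label{lem:ref}
The reference schedule has the following properties.
\begin{enumerate}
\item For all $p,q\ge0$ and all $S$,
\[ \alpha p^{1/\alpha}q^{1-1/\alpha}W(S)\le pD(S)+q\gamma\tau(S). \]
\item $W\le\Xi$, and $\alpha\Xi\le\lambda^{1-\alpha}D+\lambda F$ for all $\lambda>0$.
\item $D(\{j\})\ge w_j\delta_j^{\alpha-1}$ for every job $j$.
\item The part of $F$ spent in $(t-1,t]$ is at least $\gamma n^*(t)$. Hence, if $n^*\ge1$ at $N$ times that are pairwise at least $1$ apart, then $N\le F/\gamma$.
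\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:ref}.
\end{IEEEproof}

\begin{proposition}\label{prop:lower}
For every finite $m$, we have $\rs_m\ge\max\{2,\rho_m\}$ and $\rho_m\ge e^{\alpha-1}/\alpha$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:lower}.
\end{IEEEproof}

In the next two sections, $\A$ is any $c$-competitive online algorithm for the ideal model on $m$ processors. For $0<\varepsilon<1$, we put
\begin{equation}
c_\varepsilon=c\,(1-\varepsilon)^{1-\alpha}.
\end{equation}
Suppose that we simulate $\A$ on a set $S$ of jobs, keep its rates, and multiply its shares by $1-\varepsilon$. The dynamic energy is then at most $c_\varepsilon D(S)$, because the reference restricted to $S$ is a feasible ideal-model schedule.

\section{Joint Switching}\label{sec:joint}

In this section $m$ is finite, and all processors sleep and wake together. The main case is $m=1$.

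\subsection{Proposed Policy}

Table \ref{tab:joint} gives the policy. Its parameters are a density threshold $\beta>0$, a share $\varepsilon\in(0,1)$ and a horizon $T\in(0,\infty]$. Step 1 is the procrastination rule of \cite{ISG,Han}, with threshold $\beta$ in place of the critical speed. Each awake period then has two phases.

\begin{itemize}
\item \emph{Holding phase.} The processors stay awake regardless of the load, so the ideal-model plan is followed unchanged. The phase ends one time unit after the triggering deadline. One unit is the classical break-even time \cite{KMRS}.
\item \emph{Finishing phase.} Time awake can now be saved. As in the online rule of \cite{XZ}, the rate is the larger of the planned rate and the efficient level.
\end{itemize}

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\caption{Online Policy with Joint Switching}\label{tab:joint}
\centering
\begin{tabular}{|p{3.2in}|}
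\hline
\textbf{Algorithm}\\
\hline
1) \emph{Sleep.} Let $Q(d)$ be the total size of the waiting jobs with deadline at most $d$. A deadline $d$ of a waiting job is \emph{tight} at time $t$ if $Q(d)\ge\beta(d-t)$. An arriving job waits, unless adding it would make a deadline tight. In that case it is given to $\A$. Wake all processors at the first time $t_0$ at which a deadline is tight or a job is refused in this way. Let $d_0$ be such a deadline. The \emph{witnesses} are the jobs counted in $Q(d_0)$, including the refused job if it was counted.\\
2) \emph{Plan.} Give $\A$ every job released while the processors are awake. Jobs given to $\A$ are planned at the rates of $\A$, with its shares multiplied by $1-\varepsilon$. The waiting jobs are planned from $t_0$ in deadline order, at rate $\beta$ and share $\varepsilon$.\\
3) \emph{Hold.} If $d_0-t_0\le T$, stay awake until $d_0+1$, and let the unfinished jobs follow the plan. Otherwise skip this step.\\
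4) \emph{Finish.} While some job is unfinished, follow the plan if the planned rates of the unfinished jobs sum to at least $1$. If they sum to less, run one processor at speed $1$, give each unfinished job its planned rate, and give the rest to the one with the earliest deadline. When no job is left, go to 1).\\
\hline
\end{tabular}
\end{table}

\subsection{Competitive Ratio}

Define
\begin{equation}\label{eq:kappa}
(\kappa,\mu)=\begin{cases}
\left(\max\{1+m\gamma,\ m\gamma/\beta\},\ 2m\right),&T=\infty,\\[2pt]
\left(1+m\gamma+\frac{m\gamma}{\beta T},\ m(2+T)\right),&T<\infty .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:joint}
The policy in Table \ref{tab:joint} meets all deadlines. It is $R$-competitive for every $R\ge\max\{c_\varepsilon,\mu\}$ such that
\begin{align}
\kappa&\le\alpha(R-c_\varepsilon)^{1/\alpha}(R-\mu)^{1-1/\alpha},\label{eq:c1}\\
\kappa+(\beta/\varepsilon)^{\alpha-1}&\le\alpha R^{1/\alpha}(R-\mu)^{1-1/\alpha}.\label{eq:c2}
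\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:joint}.
\end{IEEEproof}

The theorem is asymptotically sharp at both ends of the range of $\alpha$.

\begin{corollary}\label{cor:joint}
\begin{enumerate}
\item If $z=c^{1-2/\alpha}\ge8m\sqrt\alpha$, the parameters can be chosen so that the ratio is at most $c+65\alpha m^2/z$.
\item $\rs_1\to2$ as $\alpha\to1$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:cor}.
\end{IEEEproof}

\begin{remark}
The finite horizon is what makes the loss vanish. The energy of $\A$ is charged only to $D$, so a budget of about $cF$ is left unused. A wake-up with a near deadline is charged to $F$, with a factor of order $T$. A wake-up with a far deadline is charged to the work, with a factor of order $1/(\beta T)$. Both factors can be nearly as large as $c$. Hence $\beta$ and $\varepsilon$ can be of order about $c^{-2}$, and $c_\varepsilon-c$ is of order about $\alpha/c$.
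\end{remark}

\section{Individual Switching}\label{sec:multi}

Joint switching pays $m\omega$ for one tiny job, so its ratio must grow with $m$. We now remove this dependence. A small part of the capacity is reserved for light load. A job that does not fit there is \emph{rejected}, which means that it is given to $\A$ at its release. The admission rules ensure that rejections happen only when we can afford to wake every processor.

Put
\begin{equation}
a=\max\{\alpha,2\},\quad \Lambda=\lceil4a\rceil,\quad h=\frac{\varepsilon m}{4},\quad \eta=\min\Big\{h,\frac12\Big\}.
\end{equation}
For $m=\infty$ we take $\varepsilon=1$ and $h=\infty$, and no job is rejected. \emph{Frame} $k$ is the interval $[k,k+1)$. A job is \emph{short} if $\ell_j\le\Lambda$, and \emph{long} otherwise.

\subsection{Short Jobs}

Over a short time, the efficient speed depends on the wake-up cost as well as on the static power. We find it by nested optimization. In the inner problem, $u$ processors deliver a total rate $x(t)$. If the work can be divided freely, equal speeds are best, and the power is $x^\alpha u^{1-\alpha}$. The outer problem balances $\|x\|_\alpha^\alpha u^{1-\alpha}$ against a cost proportional to $u$. Its solution is proportional to the $L^\alpha$ norm $\|x\|_\alpha$. This suggests the following rule.

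\emph{Group} $g$ consists of the short jobs released in $[g\Lambda,(g+1)\Lambda)$. Their windows lie in $J_g=[g\Lambda,(g+2)\Lambda)$. For a set $S$ of jobs, put
\begin{equation}
U(S)=\Big\|\sum_{j\in S}\delta_j\mathbf 1_{I_j}\Big\|_\alpha ,
\end{equation}
and let $U_g$ be the value of $U$ on all of group $g$. An arriving job $j$ is accepted if $U(S\cup\{j\})\le h$, where $S$ is the set accepted so far in its group.

At time $t$, let $u(t)$ be the value of $U$ on the jobs accepted so far in the group. Let $x(t)$ be the total density of those whose windows contain $t$. Each of these runs at rate $\delta_j$, as in the average-rate algorithm of \cite{YDS}, with share
\begin{equation}\label{eq:share}
\phi_j(t)=\min\{1,\ u(t)\delta_j/x(t)\}.
\end{equation}

\begin{proposition}\label{prop:short}
Let $S_1$ be the set of accepted short jobs.
\begin{enumerate}
\item These jobs meet their deadlines. Group $g$ uses total share at most $\min\{h,U_g\}$, and it has a rejected job only if $U_g>h$.
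\item Their dynamic energy is at most $D(S_1)+\alpha\sum_gU_g$.
\item $\sum_gU_g\le6\alpha\Xi$, and at most $3F/\gamma$ groups are nonempty.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:short}.
\end{IEEEproof}

\subsection{Long Jobs}

Long jobs are served on and off at the critical speed, unless their density forces a higher speed. For a long job $j$, put
\begin{equation}
q_j=\lceil(1-1/a)\ell_j\rceil,\quad v_j=w_j/q_j,\quad f_j=\min\{1,v_j\}.
\end{equation}
A frame \emph{has room} for $j$ if it lies in $I_j$ and the share already booked in it is at most $h-f_j$. The job is accepted if at least $q_j$ frames have room. It then books work $v_j$ and share $f_j$ in the first $q_j$ of them. Bookings are never removed, and those of frame $k$ are all known at time $k$.

An accepted job with $v_j\ge\eta$ runs as booked. The other accepted long jobs are \emph{thin}, and we serve them in batches. The \emph{arrears} of a thin job in frame $k$ are the positive part of its work booked up to and including frame $k$, minus its work done before frame $k$. Let $Z_k$ be the total arrears.

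Frame $k$ is \emph{active} if $Z_k\ge\eta$, or if it is the last frame contained in the window of an unfinished thin job. Thin jobs run only in active frames. In such a frame we process all arrears. If $Z_k<\eta$, we also process further work of the thin jobs released by time $k$, until the total reaches $\eta$ or none is left. Thin jobs run at speed $1$, so the share of each equals the work done on it in the frame.

\begin{proposition}\label{prop:long}
Let $S_2$ be the set of accepted long jobs, and let $y_k$ be their total share in frame $k$.
\begin{enumerate}
\item These jobs meet their deadlines. Each has share at most $1$, and $y_k\le2h$.
\item Their dynamic energy is at most $W+eD(S_2)$.
\item $\sum_k\lceil y_k\rceil\le(1+1/\eta)W+2F/\gamma$.
\item The windows of the rejected long jobs meet at most $12.5\,aW/h$ frames.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:long}.
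\end{IEEEproof}

\subsection{The Combined Policy}

Table \ref{tab:multi} combines the two rules with $\A$.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\caption{Online Policy with Individual Switching}\label{tab:multi}
\centering
\begin{tabular}{|p{3.2in}|}
\hline
\textbf{Algorithm}\\
\hline
1) Accept or reject each job at its release, and run the accepted jobs as in Sections IV-A and IV-B.\\
2) Run the rejected jobs at the rates of $\A$, with its shares multiplied by $1-\varepsilon$.\\
3) The \emph{demand} at time $t$ is $m$ if $t$ lies in the window of a rejected job. Otherwise it is the total share in use, rounded up. Keep awake as many processors as the largest demand so far in the current frame.\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:multi}
For every $\alpha>1$ and every finite $m$, the policy in Table \ref{tab:multi} is feasible and uses energy at most
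\begin{equation}\label{eq:multi}
\max\{c_\varepsilon,e\}\,D+\frac{710a^2}{\varepsilon}\,\alpha\Xi+62aF .
\end{equation}
For $m=\infty$, the bound holds with $\varepsilon=1$ and with $e$ in place of the maximum.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:multi}.
\end{IEEEproof}

We can now answer both questions of the introduction.

\begin{theorem}\label{thm:main}
There are absolute constants $K$ and $\alpha_0$ such that, for all $\alpha\ge\alpha_0$ and all finite $m$,
\begin{equation}\label{eq:main}
0\le\rs_m-\rho_m\le K\min\{m^2\alpha^2e^{-\alpha},\ \alpha^4\}.
\end{equation}
Moreover, for every $\alpha>1$,
\begin{equation}\label{eq:uniform}
\sup_{m<\infty}\rs_m\le2^{\alpha-1}\alpha^\alpha+1500a^2,\qquad \rs_\infty\le750a^2 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

\section{Numerical Results}\label{sec:num}

Table \ref{tab:num} evaluates Theorem \ref{thm:joint} with $T=\infty$. We take $\A$ to be qOA for $m=1$ and OA for $m=2$. Both sides of (\ref{eq:c1}) and (\ref{eq:c2}) are listed, with left sides rounded up and right sides rounded down. The entries are worst-case guarantees.

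\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3pt}
\caption{Competitive Ratios from Theorem \ref{thm:joint}}\label{tab:num}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$m$&$\alpha$&$c$&$\beta$&$\varepsilon$&(\ref{eq:c1})&(\ref{eq:c2})&$R$&Earlier\\
\hline
1&2&2.4&$\frac12$&$\frac2{11}$&$2\le2.06$&$4.75\le4.8$&3.6&4 \cite{Thang}\\
1&3&6.73&$\frac3{10}$&$\frac1{12}$&$6.67\le6.77$&$19.7\le20.7$&8.3&20.5 \cite{KS}\\
2&2&4&$\frac23$&$\frac7{40}$&$3\le3.03$&$6.81\le6.92$&6&--\\
2&3&27&$\frac17$&$\frac1{50}$&$28\le28.9$&$79.1\le80.3$&29.5&--\\
\hline
\end{tabular}
\end{table}

For large $\alpha$ and $m=1$, Corollary \ref{cor:joint} with BKP gives the ratio $(2+o(1))e^{\alpha+1}$, compared with $\Theta(4^\alpha)$ in \cite{KS}. For arbitrary $m$, Theorem \ref{thm:main} with OA gives $\alpha^\alpha+O(\alpha^4)$. Any improvement in the ideal model carries over in the same way.

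\section{Concluding Remarks}\label{sec:conc}

Static power and wake-up cost barely change the optimal competitive ratio of speed scaling when $\alpha$ is large. They add an exponentially small amount for a fixed number of processors, and a polynomial amount uniformly in that number. The proofs separate on-off service at an efficient speed from always-on service by an arbitrary ideal-model algorithm.

Our results determine $\rs_m$ relative to $\rho_m$, and they do not evaluate $\rho_m$ itself. We have not shown that the two are equal for any fixed $\alpha$. For small $\alpha$ a gap remains; at $\alpha=2$ we prove only $2\le\rs_1\le3.6$. The constants in Section \ref{sec:multi} are large, and our parallel policies use migration and time slicing. It is open whether the difference in (\ref{eq:main}) tends to zero uniformly in $m$.

\appendices

\section{Proof of Lemma \ref{lem:ref}}\label{app:ref}

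The weighted arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:amgm}
ps^\alpha+(\alpha-1)q\ge\alpha p^{1/\alpha}q^{1-1/\alpha}s .
\end{equation}
Put $s=x_j/\phi_j$, multiply by $\phi_j$, integrate, and sum over $j\in S$. This proves 1).

H\"older's inequality gives $W(S)\le D(S)^{1/\alpha}\tau(S)^{1-1/\alpha}$. For the set of all jobs, $\tau\le F/\gamma$, so $W\le\Xi$. For a single job, $\tau\le\ell_j$, which gives 3). The second claim in 2) is (\ref{eq:amgm}) with $s=1$, $p=\lambda^{1-\alpha}D$ and $q=\lambda F/\gamma$.

For $u\in(t-1,t]$, the value $n^*(t)$ is at most $n^*(u)$ plus the upward jumps in $(t-1,t]$. Average over $u$ and multiply by $\gamma=\omega$. This proves 4).

\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

First we show $\rs_m\ge\rho_m$. Take an $R$-competitive algorithm for the model with sleep. Given an instance and an integer $N$, run it with all sizes multiplied by $N$, and divide its rates by $N$. This gives an online ideal-model schedule $(\phi^N,x^N)$.

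Let $D_0$ be the ideal optimum of the original instance. An off-line schedule may keep all processors awake over the whole instance, at a fixed cost $C$ that does not depend on $N$. Hence $(\phi^N,x^N)$ has dynamic energy at most $R(D_0+CN^{-\alpha})$. Since shares are at most $1$, all these functions are bounded in $L^\alpha$ of the span of the instance.

Take their weak limits along one fixed free ultrafilter. The constraints are linear, so the limit is feasible. The dynamic energy is convex and weakly lower semicontinuous, so the limit has energy at most $RD_0$. If two instances agree before time $t$, their schedules agree before $t$ for every $N$, and so do the limits. We have obtained an $R$-competitive online algorithm for the ideal model.

Next we show $\rs_m\ge2$ by the usual power-down argument \cite{KMRS,ISG}. Release $N+1$ jobs, each with size and window length $\delta$. After each deadline, wait until all processors are asleep, but at most $2$ time units. Call this waiting time $g_i$, and release the next job $\delta$ later. In round $i$, the algorithm pays at least $\gamma$ and at least $2\gamma\min\{g_i,1\}$. The optimum is at most $\gamma+\gamma\sum_i\min\{g_i,1\}+O(N\delta)$. Let $\delta\to0$ and $N\to\infty$.

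Finally, take an ideal-model algorithm for $m$ processors. Given a one-processor instance, feed it $m$ copies of each job, and run each job at the average rate of its copies. By convexity, this uses at most $1/m$ of its energy. The optimum for the copies is at most $m$ times the original optimum. Hence $\rho_m\ge\rho_1$, and Fact \ref{fact} applies.

\section{Proof of Theorem \ref{thm:joint}}\label{app:joint}

At time $t_0$, the waiting jobs satisfy $Q(d)\le\beta(d-t_0)$ for each of their deadlines. Their plan therefore meets all deadlines, as does the plan of $\A$. The planned shares sum to at most $(1-\varepsilon)m+\varepsilon\le m$. Every job receives at least its planned rate until it is finished, so the schedule is feasible.

Let $S_\A$ be the set of jobs given to $\A$, and let $S_Q$ be the set of jobs that waited. The dynamic energy of all plans is at most
\[ \Pi=c_\varepsilon D(S_\A)+(\beta/\varepsilon)^{\alpha-1}W(S_Q). \]
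We bound the energy used beyond $\Pi$.

\emph{Finishing phases.} The total rate is at least $1$, so the duration is at most the work done. The dynamic power exceeds that of the plan by at most $1$, and the static power is $m\gamma$. The extra cost is thus at most $1+m\gamma$ per unit of work done in these phases.

\emph{Periods with a holding phase.} The wake-up and the static energy of the holding phase together cost
\begin{equation}\label{eq:hold}
2m\gamma+m\gamma(d_0-t_0).
\end{equation}
In each such period, choose one witness and a time in its window at which the reference is awake. This time is at most $d_0$. The period lasts until at least $d_0+1$, and all later witnesses are released no earlier than its end. The chosen times are therefore at least $1$ apart. By Lemma \ref{lem:ref}, there are at most $F/\gamma$ such periods.

If $T<\infty$, the costs (\ref{eq:hold}) sum to at most $m(2+T)F$. If $T=\infty$, their first terms sum to at most $2mF$. The witnesses have total size at least $\beta(d_0-t_0)$, so the second term is at most $m\gamma/\beta$ per unit of witness work. That work is completed by $d_0$, and is not charged again in the finishing phase.

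\emph{Periods without a holding phase.} These occur only if $T<\infty$. The witnesses have total size more than $\beta T$. The wake-up therefore costs at most $m\gamma/(\beta T)$ per unit of witness work.

Different periods have disjoint sets of witnesses. By (\ref{eq:kappa}), the total energy is at most $\Pi+\kappa W+\mu F$. Now (\ref{eq:c1}), (\ref{eq:c2}) and part 1) of Lemma \ref{lem:ref} give
\begin{align*}
\kappa W(S_\A)&\le(R-c_\varepsilon)D(S_\A)+(R-\mu)\gamma\tau(S_\A),\\
\big(\kappa+(\tfrac\beta\varepsilon)^{\alpha-1}\big)W(S_Q)&\le RD(S_Q)+(R-\mu)\gamma\tau(S_Q).
\end{align*}
Since $\gamma\tau(S_\A)+\gamma\tau(S_Q)\le F$, the total is at most $R(D+F)$.

\section{Proof of Corollary \ref{cor:joint}}\label{app:cor}

By Bernoulli's inequality,
\begin{equation}\label{eq:bern}
c_\varepsilon\le c(1+2\alpha\varepsilon)\quad\text{whenever }\alpha\varepsilon\le1/2 .
\end{equation}
For 1), choose
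\[ T=\frac c{2m}-2,\qquad \beta=\varepsilon=\frac{32m^2}{cz},\qquad R=c_\varepsilon+\frac1c . \]
Since $c\ge z\ge8m\sqrt\alpha$, we have $T\ge c/(4m)$ and $\alpha\varepsilon\le1/2$. Also $\mu=c/2$, and
\[ \kappa\le m\alpha+\frac{\alpha z}8\le\frac{\alpha z}4 . \]
The left sides of (\ref{eq:c1}) and (\ref{eq:c2}) are at most $\kappa+1\le\alpha z/2$. The right sides are at least $\alpha c^{-1/\alpha}(c/2)^{1-1/\alpha}\ge\alpha z/2$. Theorem \ref{thm:joint} applies, and (\ref{eq:bern}) gives
\[ R\le c+\frac{64\alpha m^2}{z}+\frac1c\le c+\frac{65\alpha m^2}{z}. \]

For 2), fix $R>2$. Take $m=1$, $c=\alpha^\alpha$, $T=\infty$, $\varepsilon=1/2$ and $\beta=1-1/\alpha$. Then $\kappa=\alpha$ and $\mu=2$. As $\alpha\to1$, the two sides of (\ref{eq:c1}) tend to $1$ and $R-1$. Those of (\ref{eq:c2}) tend to $2$ and $R$. Both conditions eventually hold, and Proposition \ref{prop:lower} gives the matching lower bound.

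\section{Proof of Proposition \ref{prop:short}}\label{app:short}

Each accepted job runs at its density throughout its window, so it finishes on time. The shares (\ref{eq:share}) sum to at most $u(t)$. The remaining claims in 1) follow because $U$ increases when jobs are added.

For 2), the dynamic power of job $j$ is at most $\delta_j^\alpha+\delta_j(x/u)^{\alpha-1}$. By Lemma \ref{lem:ref}, the first terms contribute at most $D(S_1)$ in total. Within a group, the second terms sum to $x^\alpha u^{1-\alpha}$. Put $G(t)=\int_{-\infty}^tx^\alpha$. Only jobs accepted by time $t$ contribute to $G(t)$, so $G(t)\le u(t)^\alpha$. Hence
\[ \int x^\alpha u^{1-\alpha}\le\int G'G^{1/\alpha-1}=\alpha G(\infty)^{1/\alpha}\le\alpha U_g . \]

For 3), let $x_g^*$ be the total rate that the reference gives to group $g$. We first show
\begin{equation}\label{eq:avr}
U_g\le2\alpha\|x_g^*\|_\alpha .
\end{equation}
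This is the average-rate bound of \cite{YDS}, and we include a proof that covers all $\alpha>1$. Maximal inequalities were first used for speed scaling in \cite{BKP}.

Let $p=\alpha/(\alpha-1)$, and let $\psi\ge0$ with $\|\psi\|_p=1$. Let $M\psi(t)$ be the supremum of the averages of $\psi$ over intervals containing $t$. It is at most the sum of the two one-sided maximal functions. By the Hardy--Littlewood inequality \cite{HL}, each of these has $L^p$ norm at most $p/(p-1)=\alpha$. The reference completes job $j$ inside $I_j$, so
\[ \sum_j\frac{w_j}{\ell_j}\int_{I_j}\psi\le\int x_g^*\,M\psi\le2\alpha\|x_g^*\|_\alpha , \]
where the sum is over the group. Taking the supremum over $\psi$ proves (\ref{eq:avr}).

For a nonempty group, let $N_g\ge1$ be the maximum of $n^*$ on $J_g$. Let $D_g$ be the dynamic energy of the reference on the group. Convexity gives $\|x_g^*\|_\alpha^\alpha\le N_g^{\alpha-1}D_g$.

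By part 4) of Lemma \ref{lem:ref}, the reference spends fixed energy at least $\gamma N_g$ in $(g\Lambda-1,(g+2)\Lambda)$. No time lies in more than three of these intervals. Thus $\sum_gN_g\le3F/\gamma$, which also bounds the number of nonempty groups. Finally, H\"older's inequality gives
\[ \sum_gU_g\le2\alpha\sum_gD_g^{1/\alpha}N_g^{1-1/\alpha}\le6\alpha\Xi . \]

\section{Proof of Proposition \ref{prop:long}}\label{app:long}

For 1), only thin jobs need attention. A thin job that is still unfinished makes the last frame of its window active. All its remaining work is then in arrears and is processed. Work done ahead of the bookings thus also lies inside the window.

The total arrears left at the end of any frame are below $\eta$. Hence a thin job receives at most $\eta+v_j<1$ in one frame. The total share exceeds the booked share by at most $\eta$, so $y_k\le h+\eta\le2h$.

For 2), job $j$ runs at speed $\max\{1,v_j\}$, and $v_j\le\delta_ja/(a-1)$. Since $(a/(a-1))^{\alpha-1}\le e$, its dynamic energy is at most $w_j+ew_j\delta_j^{\alpha-1}$. Apply part 3) of Lemma \ref{lem:ref}.

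For 3), all speeds are at least $1$, so $\sum_ky_k\le W$. It remains to count the frames with $y_k>0$. At most $W/\eta$ of them process at least $\eta$ units of long work. Call the others \emph{clearing} frames, and number them $k_1<k_2<\cdots$.

Frame $k_i$ finishes every thin job released by time $k_i$. It is active because it is the last frame in the window of some unfinished thin job $j_i$. Therefore
\[ d_{j_i}<k_i+2,\qquad r_{j_{i+1}}>k_i . \]
Long windows have length more than $8$, so $k_{i+1}>k_i+6$. It follows that $r_{j_{i+2}}>k_{i+1}>d_{j_i}+4$. The reference is awake at some time in each of these windows. Apply part 4) of Lemma \ref{lem:ref} to the odd and the even indices separately. This gives at most $2F/\gamma$ clearing frames.

For 4), consider first the rejected long jobs with $f_j>h/2$. Each has $w_j=q_jv_j>\ell_jh/4$, so their windows have total length at most $4W/h$.

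Now let a rejected long job have $f_j\le h/2$. Its window contains more than $\ell_j-2$ frames, and fewer than $(1-1/a)\ell_j$ of them had room. The number without room therefore exceeds
\[ \ell_j/a-2\ge\ell_j/(2a). \]
Each of these is \emph{crowded}, meaning that its booked share exceeds $h/2$. The total booked share is at most $W$, so there are at most $2W/h$ crowded frames.

Among the windows of these jobs, choose a minimal subfamily with the same union. It covers no point more than twice. The union thus has length at most $2\cdot2a\cdot2W/h=8aW/h$.

The union of all rejected long windows has length at most $(8a+4)W/h\le10aW/h$. A component of length $\ell>8$ meets at most $\ell+2\le1.25\,\ell$ frames, which proves 4).

\section{Proof of Theorem \ref{thm:multi}}\label{app:multi}

At most two groups of short jobs run at any time. By Propositions \ref{prop:short} and \ref{prop:long}, the total share is at most $(1-\varepsilon)m+2h+2h=m$. Every individual share is at most $1$, so the policy is feasible.

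The rejected jobs, $S_1$ and $S_2$ are disjoint. The total dynamic energy is therefore at most
\begin{equation}\label{eq:dyn}
\max\{c_\varepsilon,e\}D+W+6\alpha^2\Xi\le\max\{c_\varepsilon,e\}D+4a^2\alpha\Xi .
\end{equation}

Let $n_k$ be the largest demand in frame $k$. The number of awake processors does not decrease within a frame. Hence the static energy and the wake-up energy of the frame are each at most $\gamma n_k$. We bound the four contributions to $\sum_kn_k$, using $\Lambda\le5a$, $1/\eta\le4/\varepsilon$, $m/h=4/\varepsilon$ and $W\le\Xi$.
\begin{itemize}
\item Accepted short jobs contribute at most $2\Lambda(U_g+1)$ per nonempty group. The total is at most $60a\alpha\Xi+30aF/\gamma$.
\item Accepted long jobs contribute at most $5\Xi/\varepsilon+2F/\gamma$.
\item A group with a rejected job contributes at most $2\Lambda m\le2\Lambda mU_g/h$. The total is at most $240a\alpha\Xi/\varepsilon$.
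\item Rejected long jobs contribute at most $12.5\,amW/h\le50a\Xi/\varepsilon$.
\end{itemize}
Adding these bounds gives
\[ \sum_kn_k\le\frac{353a\alpha\Xi}{\varepsilon}+\frac{31aF}\gamma . \]
Multiply by $2\gamma$, use $\gamma<a$ in the first term, and add (\ref{eq:dyn}). This proves (\ref{eq:multi}). For $m=\infty$, the terms for rejected jobs are absent.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Part 2) of Lemma \ref{lem:ref} with $\lambda=1$ gives $\alpha\Xi\le D+F$. Insert this into (\ref{eq:multi}), with $\varepsilon=1/2$ and $c=\alpha^\alpha$ for finite $m$, and with $\varepsilon=1$ for $m=\infty$. This proves (\ref{eq:uniform}).

The lower bound in (\ref{eq:main}) is Proposition \ref{prop:lower}. For the upper bound, let $\alpha$ be large and let $\rho_m<c\le\rho_m+1$. Then
\[ e^{\alpha-1}/\alpha\le c\le\alpha^\alpha+1 . \]
Put $\lambda=c^{1/\alpha}\le2\alpha$ and $\varepsilon=1420\alpha^2\lambda/c$. The lower bound on $c$ gives $\alpha\varepsilon\le1/2$ and $62\alpha\le c/2$ for all $\alpha$ above an absolute constant. Since $\lambda^{1-\alpha}=\lambda/c$, part 2) of Lemma \ref{lem:ref} bounds the middle term of (\ref{eq:multi}) by $D/2+cF/2$. By (\ref{eq:bern}), the policy has ratio at most
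\[ c_\varepsilon+\tfrac12\le c+2840\alpha^3\lambda+\tfrac12=c+O(\alpha^4). \]

Next, the lower bound on $c$ gives $z=c^{1-2/\alpha}\ge e^{\alpha-3}/\alpha$. If $8m\alpha^{3/2}\le e^{\alpha-3}$, Corollary \ref{cor:joint} gives a ratio of at most $c+65e^3m^2\alpha^2e^{-\alpha}$. Otherwise
\[ m^2\alpha^2e^{-\alpha}>\frac{e^{\alpha-6}}{64\alpha}>\alpha^4 \]
for large $\alpha$, and the previous bound already suffices. Letting $c$ decrease to $\rho_m$ proves (\ref{eq:main}).

\end{document}
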